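\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CH}{CH}

\title[Products of varieties of generalized Kummer type]{The Hodge, Tate and Fontaine--Messing conjectures for products of varieties of generalized Kummer type}
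\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hodge conjecture, the Tate conjecture and the $p$-adic variational Hodge conjecture of Fontaine and Messing for arbitrary products of hyper-K\"ahler varieties of generalized Kummer type.
\end{abstract}
\maketitle

\section{Introduction}

The Hodge conjecture proposes to recognize the classes of algebraic cycles on a smooth complex projective variety by two conditions: they are rational, and they lie in the appropriate step of the Hodge filtration. Over a $p$-adic field there is a parallel conjecture, in which rationality is replaced by algebraicity modulo $p$.

For hyper-K\"ahler varieties, the Hodge conjecture has been studied one deformation type at a time. The deformations of Beauville's generalized Kummer varieties of dimension $2n\geq 4$ \cite{Bea} are said to be of $\Kum^n$-type. Floccari \cite{Flo23} proved the conjectures of Hodge and Tate for $n=3$, and Floccari--Varesco \cite{FV} did so for $n=2$. The Hodge conjecture is now known for every $n$, and for all powers of a given variety. This is due to Floccari--Fu \cite{FF26b} for $n$ even and to Wen--Wen \cite{WW} in the remaining cases; see also \cite{Odd}. Products of different varieties are treated in \cite[Corollary 13.4]{FF26a}, for the varieties of the hyper-Kummer construction and under the assumption that they are Hodge similar.

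Our first result requires no relation between the factors.

\begin{theorem}\label{thm:HC}
Let $K_1,\dots,K_r$ be projective manifolds of generalized Kummer type, of arbitrary dimensions. Then the Hodge conjecture holds for $K_1\times\dots\times K_r$.
\end{theorem}

Three factors already carry Hodge classes which are not generated by those on the products of two of them (Remark \ref{rmk:triple}). As in \cite{Flo23}, there is an arithmetic consequence.

\begin{theorem}\label{thm:TC}
Let $X$ be a smooth projective variety over a finitely generated field $F\subset\CC$, such that $X_\CC$ is a product of varieties of generalized Kummer type. Then for all $\ell$ and $i$ the Galois representation $H^{2i}_{\text{\rm\'et}}(X_{\bar F},\QQ_\ell(i))$ is semisimple, and its invariants are spanned by classes of cycles on $X$.
\end{theorem}

Let now $\mathcal O$ be a complete discrete valuation ring, with fraction field $L$ of characteristic $0$ and perfect residue field $k$ of characteristic $p>0$. If $\mathcal X$ is smooth and projective over $\mathcal O$, with generic fibre $X$ and special fibre $X_0$, Berthelot and Ogus \cite{BO} construct an isomorphism
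\begin{equation}\label{eq:BO}
H^\bullet_{\cris}(X_0)\otimes L\cong H^\bullet_{\dR}(X/L).
\end{equation}
The conjecture of Fontaine and Messing predicts that an algebraic class on $X_0$ lifts to $\mathcal X$ as soon as it lies in the Hodge filtration. It is known for divisors \cite{BO}. In higher codimension, Bloch, Esnault and Kerz \cite{BEK} lift such classes to all infinitesimal thickenings of $X_0$, for $p$ large and $\mathcal O$ unramified, but the algebraization is open. The conjecture is not a formal consequence of the Hodge conjecture for $X$, since a class coming from $X_0$ has no evident reason to be rational in Betti cohomology. We prove it for our varieties, with no condition on $p$, on the ramification or on the special fibre.

\begin{theorem}\label{thm:FM}
Let $\mathcal X$ be a smooth projective $\mathcal O$-scheme whose geometric generic fibre is a product of varieties of generalized Kummer type. For $z\in\CH^i(X_0)_\QQ$ the following are equivalent:
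\begin{enumerate}[label=(\roman*)]
\item the crystalline class of $z$ lies in $F^iH^{2i}_{\dR}(X/L)$;
\item there exists $Z\in\CH^i(\mathcal X)_\QQ$ such that $Z|_{X_0}$ and $z$ have the same crystalline class.
\end{enumerate}
\end{theorem}

To our knowledge, this is new already for a single sixfold of $\Kum^3$-type.

In their full generality, the three theorems use the following recent result.

\begin{theorem}[\cite{CM}]\label{thm:CM}
The Hodge conjecture holds for complex abelian varieties of CM type.
\end{theorem}

As \cite{CM} is a preprint, we record what does not depend on it. Call $K$ \emph{exceptional} if the Hodge endomorphisms of the transcendental part of $H^2(K,\QQ)$ form a CM field of degree $4$ or $6$; only countably many periods are exceptional. Theorem \ref{thm:CM} is not used
\begin{itemize}
\item in Theorems \ref{thm:HC} and \ref{thm:TC}, if no factor is exceptional;
\item in Theorem \ref{thm:FM}, if $k$ is algebraic over $\FF_p$ and $X_{\bar L}$ is a power of one variety of generalized Kummer type, exceptional or not.
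\end{itemize}
Our method does not allow arbitrary factors of $\mathrm{K3}^{[n]}$-type, because their homological motives are not known to come from abelian varieties.

\subsection*{Outline}
By \cite{FF26b,WW}, all three statements reduce to the powers of a product $A$ of intermediate Jacobians. The main tool is Proposition \ref{prop:rigid}, a criterion for a subgroup of the Mumford--Tate group of $A$ to be the whole group. Its proof combines Goursat's lemma with the Hodge cocharacter, in the tradition of \cite{Ser,MZ,Com}.

We use the criterion twice. First, it determines the derived Mumford--Tate group of $A$. The Hodge classes which link different factors are then traced back to abelian varieties of CM type. A similar division into a semisimple and a CM part is outlined for K3 surfaces in \cite{K3}; that manuscript has been withdrawn and we use none of its results.

Second, we apply the criterion to the Tannaka group of the motive of the reduction of $A$, enriched with the Hodge filtration. This shows that the classes in Theorem \ref{thm:FM}.(i) are Hodge classes. For a related Tannakian comparison between generic and special fibres, see \cite{AF}.

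\subsection*{Notation and conventions}
Cycles have rational coefficients unless stated otherwise. A variety over an algebraically closed field of characteristic $0$ is of generalized Kummer type if it descends to a countable algebraically closed subfield, and becomes of $\Kum^n$-type, $n\geq2$, under an embedding of this subfield into $\CC$. We write $\MT$ and $\Hg$ for the Mumford--Tate and Hodge groups; both are connected. The Hodge cocharacter $\mu$ has weight $a$ on $H^{a,b}$. Throughout, $\Omega$ is an algebraically closed field containing $\CC$.

\section{Cohomology of $\Kum^n$-manifolds}

Let $K$ be a projective manifold of $\Kum^n$-type. We have $b_2(K)=7$ and $b_3(K)=8$. The intermediate Jacobian $J$ of $K$ is an abelian fourfold with $H^1(J,\QQ)\cong H^3(K,\QQ)(1)$, of Weil type and discriminant $1$ \cite{OG,Mar}. We will use the following results.

\begin{theorem}\label{thm:known}
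\begin{enumerate}[label=(\roman*)]
\item \emph{(\cite{Flo25,FF25})} The Hodge conjecture holds for all powers of $J$.
\item \emph{(\cite{FF26b,WW})} The homological motive of $K$ is a direct summand of a finite sum of Tate twists of motives of powers of $J$.
\end{enumerate}
\end{theorem}

\subsection{Constituents}
Let $A$ be a complex abelian variety, and put $G=\MT(A)_\Omega$ and $V=H^1(A,\QQ)\otimes\Omega$.

\begin{definition}
A constituent of $A$ is an irreducible $G$-submodule $W\subset V$. We denote by $D(W)$ the derived group of the image of $G$ in $\GL(W)$.
\end{definition}

A polarization shows that $W^\dagger\coloneqq W^*(-1)$ is again isomorphic to a constituent. Since $G$ is defined over $\QQ$, any representation $U$ of $G$ has conjugates $U^\sigma$, for $\sigma\in\Aut(\Omega)$, and conjugates of constituents are constituents. The sum of the one-dimensional constituents is thus defined over $\QQ$. It corresponds to the largest isogeny factor $A^{\mathrm{cm}}$ of $A$ which is of CM type.

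\begin{remark}\label{rmk:characters}
Let $\psi$ be a character of $G$ such that $\mu$ has weight $0$ on every $\psi^\sigma$. Then $\psi$ is trivial, because $\bigcap_\sigma\ker\psi^\sigma$ is defined over $\QQ$ and contains the image of $\mu$.
\end{remark}

\subsection{The constituents of an intermediate Jacobian}

\begin{lemma}\label{lem:constituents}
Let $W$ be a constituent of $J$ with $\dim W>1$.
\begin{enumerate}[label=(\roman*)]
\item The group $D(W)$ is one of $\SL_2$, $\SL_3$, $\SL_4$, $\Sp_4$, $\SO_4$, in its standard representation. Both weights $0$ and $1$ of $\mu$ occur in $W$.
\item If $D(W)\neq\SL_3$, then $\Hg(J)$ acts on $W$ through $D(W)$. If $D(W)=\SL_3$, then $\det W$ and its dual are isomorphic to constituents of $J$, as representations of $\Hg(J)$.
\item If $D(W)=\SO_4$, then $\Lie D(W)=\Lie\Hg(J)\otimes\Omega$. Its two simple ideals are conjugate under $\Aut(\Omega)$, and $\mu$ acts trivially on one of them.
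\end{enumerate}
Moreover, if $K$ is not exceptional, $J^{\mathrm{cm}}$ is isogenous to a product of elliptic curves.
\end{lemma}

\begin{proof}
The subalgebra $\mathfrak{so}(H^2(K,\QQ))$ of the LLV-algebra acts on $H^3(K,\QQ)$ by the spin representation, and its complexification contains the operator which is $a-b$ on each $H^{a,b}(K)$; see \cite[\S\S2--3]{GKLR}. Hence $\mathfrak h\coloneqq\Lie\Hg(J)$ is identified with the Lie algebra of the Hodge group of the transcendental part $T\subset H^2(K,\QQ)$. If $h$ is an ample class, then $T\subset h^\perp$, and $H^1(J,\Omega)$ is the sum of the standard representation of $\mathfrak{so}(h^\perp)_\Omega=\mathfrak{sl}_4$ and its dual.

Let $E$ be the field of Hodge endomorphisms of $T$. By Zarhin \cite{Zar}, either $E$ is totally real and $\mathfrak h=\mathfrak{so}_E(T)$, or $E$ is a CM field and $\mathfrak h=\mathfrak u_E(T)$. In the first case $\dim_ET\geq3$, by \cite[Lemma 3.2]{vG}. Since $\dim T\leq 6$, the possibilities are as follows, where $W,W_1,W_2$ are standard representations and $\chi$ is a character.
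\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
E&\dim T&\mathfrak h_\Omega&H^1(J,\Omega)\\ \hline
\QQ&6&\mathfrak{sl}_4&W\oplus W^*\\
\QQ&5&\mathfrak{sp}_4&W^{\oplus2}\\
\QQ&4&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&(W_1\oplus W_2)^{\oplus2}\\
\QQ&3&\mathfrak{sl}_2&W^{\oplus4}\\
\text{real quadratic}&6&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&(W_1\otimes W_2)^{\oplus2}\\
\text{imaginary quadratic}&6&\mathfrak{gl}_3&W\oplus W^*\oplus\det W\oplus\det W^*\\
\text{imaginary quadratic}&4&\mathfrak{sl}_2\oplus\mathfrak{gl}_1&(W\oplus\chi\oplus\chi^*)^{\oplus2}\\
\text{imaginary quadratic}&2&\mathfrak{gl}_1&(\chi\oplus\chi^*)^{\oplus4}\\
\text{CM of degree $4$ or $6$}&[E:\QQ]&\text{abelian}&\text{a sum of characters}\\ \hline
\end{array}
\]
The cocharacter $\mu$ has weights $1,0,\dots,0,-1$ on $T(1)$. It therefore acts non-trivially on every simple ideal of $\mathfrak h_\Omega$, except in the fifth row. There the two ideals correspond to the two embeddings of $E$, and $\mu$ acts non-trivially on exactly one of them. Assertions (i)--(iii) can now be read from the table. Outside the last row there are at most two one-dimensional constituents up to isomorphism, which gives the final assertion.
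\end{proof}

\section{Subgroups of the Mumford--Tate group}\label{sec:group}

From now on $A=J_1\times\dots\times J_r$, where $J_i$ is the intermediate Jacobian of a projective manifold $K_i$ of generalized Kummer type. As $G$ surjects onto each $\MT(J_i)_\Omega$, Lemma \ref{lem:constituents} applies to the constituents of $A$. We choose representatives $W_1,\dots,W_s$ for those of dimension greater than $1$, up to isomorphism and up to $W\mapsto W^\dagger$. The derived group $G^{\mathrm{der}}$ embeds into $\prod_jD(W_j)$.

\begin{proposition}\label{prop:rigid}
We have $G^{\mathrm{der}}=\prod_jD(W_j)$. Moreover, let $H\subset G$ be a closed subgroup with reductive identity component $H^\circ$, and assume that:
\begin{enumerate}[label=(\alph*)]
\item $\End_{H^\circ}(V)=\End_G(V)$;
\item $H$ has a cocharacter with the same weights as $\mu$ on every representation of $G$;
\item if two representations $U_1,U_2$ of $G$ are isomorphic over $H$, then so are $U_1^\sigma,U_2^\sigma$, for every $\sigma\in\Aut(\Omega)$.
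\end{enumerate}
Then $H=G$.
\end{proposition}

Fix such a subgroup, and let $H'$ be the derived group of $H^\circ$. By (a), every constituent is irreducible over $H^\circ$, and hence over $H'$.

\begin{lemma}\label{lem:twist}
Two constituents $W,W'$ of dimension $d>1$ which are isomorphic over $H'$ are isomorphic over $G$.
\end{lemma}

\begin{proof}
The group $H$ normalizes $H'$, so it acts on the line $\Hom_{H'}(W,W')$ by a character $\chi$. Then $W'\cong W\otimes\chi$ over $H$. The character $\psi=\det W'\otimes\det W^*$ of $G$ restricts to $\chi^d$, and so $W'^{\otimes d}\cong W^{\otimes d}\otimes\psi$ over $H$. By (c),
\[
(W'^{\sigma})^{\otimes d}\cong(W^\sigma)^{\otimes d}\otimes\psi^\sigma
\]
over $H$, for every $\sigma$. By (b), the two sides have the same weights for $\mu$. The least weight on both $W^\sigma$ and $W'^\sigma$ is $0$, by Lemma \ref{lem:constituents}.(i). Hence every $\psi^\sigma$ has weight $0$, and $\psi$ is trivial by Remark \ref{rmk:characters}. Thus $\chi$ has finite order and is trivial on $H^\circ$. We conclude by (a).
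\end{proof}

\begin{lemma}\label{lem:single}
The group $H'$ surjects onto each $D(W_j)$.
\end{lemma}

\begin{proof}
Its image is connected, semisimple and irreducible on $W=W_j$. The groups $\SL_2$ and $\SO_4$ have no proper subgroup of this kind. Those of $\SL_3$ and $\SL_4$ are $\SO_3$, $\SO_4$, $\Sp_4$ and $\mathrm{Sym}^3\SL_2$, and all of them preserve a non-degenerate bilinear form. If one of them were the image, Lemma \ref{lem:twist} would give $W\cong W^\dagger$ over $G$, which is false for $D(W)=\SL_3,\SL_4$.

The only remaining case is $\mathrm{Sym}^3\SL_2\subset\Sp_4$. A cocharacter of $\mathbb G_m\cdot\mathrm{Sym}^3\SL_2$ has one or four distinct weights on $W$, whereas $\mu$ has two. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
We claim that $H'$ surjects onto $\prod_jD(W_j)$. Put $\mathfrak d_j=\Lie D(W_j)$. By Lemma \ref{lem:single}, each simple ideal of $\mathfrak d_j$ is the image of a unique simple ideal of $\Lie H'$. If the claim fails, one simple ideal of $\Lie H'$ maps onto ideals $\mathfrak s\subset\mathfrak d_j$ and $\mathfrak s'\subset\mathfrak d_l$ with $j\neq l$. By uniqueness this ideal is stable under $H$, so the representations $\mathfrak s$ and $\mathfrak s'$ of $G$ are isomorphic over $H$.

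If $\mathfrak d_j$ and $\mathfrak d_l$ are simple, then $W_l$ is isomorphic over $H'$ to $W_j$ or to $W_j^\dagger$. By Lemma \ref{lem:twist}, this contradicts the choice of the representatives.

We may thus assume that $D(W_j)=\SO_4$. By Lemma \ref{lem:constituents}.(iii), $\mathfrak d_j=\mathfrak s\oplus\mathfrak s^\sigma$ for some $\sigma$, and $\mu$ acts trivially on one of the summands. By (c), $\mathfrak s^\sigma\cong\mathfrak s'^{\sigma}$ over $H$. By (b), $\mu$ then acts trivially on $\mathfrak s'$ or on $\mathfrak s'^\sigma$. Since $\mu$ has two weights on both $W_l$ and $W_l^\sigma$, this excludes $D(W_l)=\SL_2$. Hence $D(W_l)=\SO_4$, and $\mathfrak s'^\sigma$ is an ideal of $\mathfrak d_l$. It differs from $\mathfrak s'$, because $\mathfrak s$ and $\mathfrak s^\sigma$ are not isomorphic over $H$ by Lemma \ref{lem:single}. So the same two ideals of $\Lie H'$ act on $W_j$ and on $W_l$, in both cases by the tensor product of their standard representations. This again contradicts Lemma \ref{lem:twist}, and the claim is proved.

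The claim applies in particular to $H=G$, which gives the first assertion. In general it shows that $H\supset G^{\mathrm{der}}$. Let $\psi$ be a character of $G$ which is trivial on $H$. By (b) and (c), every $\psi^\sigma$ has weight $0$, so $\psi$ is trivial by Remark \ref{rmk:characters}. Therefore $H$ surjects onto the torus $G/G^{\mathrm{der}}$, and $H=G$.
\end{proof}

\section{Hodge classes on products of intermediate Jacobians}

\begin{proposition}\label{prop:HCA}
The Hodge conjecture holds for all powers of $A$ if it holds for all powers of $A^{\mathrm{cm}}$.
\end{proposition}

\begin{proof}
We take $\Omega=\CC$ and allow complex coefficients for cycles. It suffices to show that every $\Hg(A)$-invariant tensor in $V^{\otimes m}$ is algebraic. The elements of $\End_G(V)$ come from endomorphisms of $A$ and are algebraic. We may therefore consider the invariants in a representation
\[
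U_0\otimes U_1\otimes\dots\otimes U_s,\qquad U_j=W_j^{\otimes a_j}\otimes(W_j^\dagger)^{\otimes b_j}\quad(j\geq1),
\]
where $U_0$ is a tensor product of one-dimensional constituents. We may also assume that $W_j$ and $W_j^\dagger$ lie in $H^1(J_{i(j)},\CC)$ for a single index $i(j)$.

By Proposition \ref{prop:rigid}, the invariants are contained in
\[
U_0\otimes U_1^{D(W_1)}\otimes\dots\otimes U_s^{D(W_s)}.
\]
By Lemma \ref{lem:constituents}.(ii), $\Hg(J_{i(j)})$ acts on $U_j^{D(W_j)}$ through a character $\chi_j$, which is trivial unless $D(W_j)=\SL_3$, and is then a power of $\det W_j$. In either case, some tensor power of $H^1(J_{i(j)}^{\mathrm{cm}},\CC)$ contains a non-zero vector $c_j$ with character $\chi_j$.

The invariants are thus spanned by invariant tensors $u=u_0\otimes u_1\otimes\dots\otimes u_s$ in which $u_j$ has character $\chi_j$. For each $j\geq 1$ there is an $\Hg(J_{i(j)})$-equivariant map between tensor powers of $H^1(J_{i(j)},\CC)$ sending $c_j$ to $u_j$. It is algebraic by Theorem \ref{thm:known}.(i). Hence $u$ is the image of $u_0\otimes c_1\otimes\dots\otimes c_s$ under an algebraic correspondence. The latter tensor is $\Hg(A)$-invariant and lies in the cohomology of a power of $A^{\mathrm{cm}}$, so it is algebraic by assumption.
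\end{proof}

\begin{remark}\label{rmk:triple}
The CM part does contribute new classes. Let $\Gamma$ be the Galois group of a dihedral CM field of degree $8$. It acts on $\ZZ^2$ by signed permutations, with complex conjugation acting as $-1$. A character $\chi$ split by this field is described by the function which assigns to $\gamma\in\Gamma$ the value $a-b$, where $(a,b)$ is the Hodge type of $\chi^\gamma$. Put $f_{x,y}(\gamma)=\langle\gamma x,y\rangle$. There are CM abelian surfaces $S_1,S_2,S_3$ whose constituents are the $f_{x,y}$ with
\[
x\in\Gamma\cdot(1,0),\ y=(1,1);\qquad x\in\Gamma\cdot(1,0),\ y=(1,-1);\qquad x\in\Gamma\cdot(1,1),\ y=(1,0).
\]
The relation
\[
f_{(1,0),(1,1)}+f_{(1,0),(1,-1)}+f_{(-1,1),(1,0)}+f_{(-1,-1),(1,0)}=0
\]
gives a non-zero Hodge class in $H^1(S_1)\otimes H^1(S_2)\otimes H^2(S_3)$. If $K_i$ is a generalized Kummer variety of $S_i$, we obtain one in $H^3(K_1)\otimes H^3(K_2)\otimes H^2(K_3)$. On the other hand, the three vectors $y$ are pairwise independent, so $\Hg(S_i\times S_j)=\Hg(S_i)\times\Hg(S_j)$ for $i\neq j$. Every Hodge class on $K_i\times K_j$ therefore has even degree in both factors.
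\end{remark}

\section{Reduction modulo $p$}\label{sec:p}

In this section $k$ is algebraically closed. Let $\mathcal A$ be a polarized abelian scheme over $\mathcal O$, with special fibre $A_0$. We assume that $\mathcal A_{\bar L}$ and the complex variety $A=J_1\times\dots\times J_r$ come from the same abelian variety over an algebraically closed field $F$ embedded in both $\bar L$ and $\CC$. We take for $\Omega$ a common extension of $\bar L$ and $\CC$ over $F$, so that
\[
V=H^1(A,\QQ)\otimes\Omega=H^1_{\dR}(\mathcal A_L)\otimes\Omega=H^1_{\cris}(A_0)\otimes\Omega.
\]
Spaces of algebraic classes do not change under extension of algebraically closed fields. The isomorphism \eqref{eq:BO} respects products and Chern classes, so it identifies the class of a cycle with that of its specialization. We fix a prime $\ell\neq p$ and consider the condition
\begin{itemize}
\item[(D)] on all powers of $A_0$, crystalline and $\ell$-adic homological equivalence coincide with numerical equivalence.
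\end{itemize}

\subsection{Lifting algebraic classes}

\begin{proposition}\label{prop:lift}
Assume \emph{(D)} and the Hodge conjecture for all powers of $A$. If the class of a cycle of codimension $i$ on $A_0^m$ lies in $F^iH^{2i}_{\dR}(\mathcal A_L^m)$, then it is the class of a cycle on $\mathcal A^m_{\bar L}$.
\end{proposition}

\begin{proof}
\emph{The group $H$.} Let $\mathsf M_0$ be the category of numerical motives generated by $A_0$. By \cite{Jan} and (D), it is a semisimple Tannakian category over $\QQ$, with crystalline and $\ell$-adic realizations. Consider the pairs consisting of a motive $M\in\mathsf M_0$ and a filtration of $M_{\cris}\otimes L$ which makes $M_{\cris}$ an admissible filtered isocrystal. Admissible filtered isocrystals form a Tannakian category in which morphisms are strict \cite{Fon}. Hence these pairs form a Tannakian category over $\QQ$, with fibre functor $\omega(M)=M_{\cris}\otimes\Omega$.

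With its Hodge filtration, $\mathbf V=h^1(A_0)$ is such a pair \cite{Fon}. Let $\mathsf C$ be the Tannakian subcategory it generates, and $H\subset\GL(V)$ its Tannaka group. For $M\in\mathsf C$ we have (see \cite{Del})
\begin{equation}\label{eq:inv}
\omega(M)^H=\Hom_{\mathsf C}(\mathbf 1,M)\otimes_\QQ\Omega.
\end{equation}
By the Hodge conjecture, the rational representations of $\MT(A)$ are the homological motives generated by $A$. Specialization thus defines a $\QQ$-linear tensor functor from them to $\mathsf C$, and an inclusion $H\subset G$. We check the hypotheses of Proposition \ref{prop:rigid}.

\emph{Reductivity.} A subobject of $\mathbf V$ comes from an isogeny factor of $A_0$, so the polarization is non-degenerate on it. Its orthogonal is then a complement in $\mathsf C$. Hence $V$ is a faithful semisimple $H$-module, $H^\circ$ is reductive, and $\mathsf C$ is semisimple. The representations of $H$ form the idempotent completion of $\mathsf C\otimes_\QQ\Omega$.

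\emph{Condition (b).} The filtrations define an exact tensor filtration of $\omega$, which is split by a cocharacter $\mu'$ of $H$ \cite[IV.2]{Saa}. On a representation of $G$, the weights of both $\mu$ and $\mu'$ are the jumps of the Hodge filtration.

\emph{Condition (c).} Any representation $U$ of $G$ is the image of an idempotent $e\in\End_{\MT(A)}(M)\otimes\Omega$, for some rational representation $M$, and $U^\sigma$ is the image of $(1\otimes\sigma)(e)$. By \eqref{eq:inv}, $\dim U^H$ is the rank of $e$ on $\Hom_{\mathsf C}(\mathbf 1,M)\otimes\Omega$. It follows that $\dim U^H=\dim(U^\sigma)^H$. This gives (c), because $U_1\cong U_2$ over $H$ if and only if
\[
\dim\End_H(U_1)+\dim\End_H(U_2)=2\dim\Hom_H(U_1,U_2).
\]

\emph{Condition (a).} By \cite[Theorem 3.15]{BO}, an endomorphism of $A_0$ which preserves the Hodge filtration has a non-zero multiple which lifts to $\mathcal A$. With \eqref{eq:inv}, this gives $\End_H(V)=\End_G(V)$. It remains to replace $H$ by $H^\circ$. Let $N$ be a simple subobject of $\mathbf V\otimes\mathbf V^*$ with $\omega(N)^{H^\circ}\neq0$. We must show that $N\cong\mathbf 1$.

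An irreducible $H$-module is trivial on $H^\circ$ if and only if the Tannakian category it generates has finitely many simple objects. This property is preserved by the action of $\Aut(\Omega)$ on $\mathsf C\otimes\Omega$, which is transitive on the isomorphism classes of irreducible summands of $\omega(N)$. So $H$ acts on all of $\omega(N)$ through a finite group. The underlying motive $N_0\in\mathsf M_0$ then has a finite Tannaka group as well. Consequently, over a large enough finitely generated field of definition, Galois acts trivially on its $\ell$-adic realization, a subspace of $\End(H^1(A_0,\QQ_\ell))$. By the theorem of Tate, Zarhin and Mori \cite[Chapter XII]{MB}, this subspace lies in $\End(A_0)\otimes\QQ_\ell$. Hence $N_0$ is a sum of unit motives. Since $\mu'$ acts trivially on $\omega(N)$, the filtration is trivial too, and $N\cong\mathbf 1$.

\emph{Conclusion.} Proposition \ref{prop:rigid} gives $H=G$. A class $\alpha$ as in the statement is a morphism $\mathbf 1\to h^{2i}(A_0^m)(i)$ in $\mathsf C$, so it is fixed by $G$. It is therefore an $\Omega$-linear combination of classes of cycles on $\mathcal A^m_{\bar L}$. These classes are morphisms in $\mathsf C$ as well, so by \eqref{eq:inv} the coefficients can be chosen in $\QQ$.
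\end{proof}

\subsection{Homological and numerical equivalence}

\begin{remark}\label{rmk:rank}
Let $B$ be an abelian variety over $\FF_q$. Suppose that, for all $i$, the group of codimension $i$ cycles modulo numerical equivalence has rank equal to the multiplicity of the Frobenius eigenvalue $q^i$ on $H^{2i}(B)$. This multiplicity is the same in $\ell$-adic and in crystalline cohomology \cite{KM}. In either theory, algebraic classes then span the corresponding generalized eigenspaces. These are dual to each other in complementary degrees, so numerically trivial cycles have class zero.
\end{remark}

\begin{lemma}\label{lem:D}
Condition \emph{(D)} holds.
\end{lemma}

\begin{proof}
Milne deduced two statements from Theorem \ref{thm:CM}. First, the hypothesis of Remark \ref{rmk:rank} holds for every abelian variety over a sufficiently large finite field of definition \cite[Theorem 7.1]{Mil99}. This gives (D) over $\bar\FF_p$. Second, numerical and $\ell$-adic homological equivalence coincide on abelian varieties over any algebraically closed field \cite[Theorem 3.3]{Mil02}.

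Let $z$ be a numerically trivial cycle on $A_0^m$. Spread out $A_0$ and $z$ over a smooth connected $\bar\FF_p$-variety. As $z$ is $\ell$-adically trivial, so is its specialization at a closed point, whose crystalline class then vanishes by the first statement. The relative crystalline class of $z$ is a horizontal section of an isocrystal which vanishes at one point, so it is zero.
\end{proof}

For a single variety we can avoid Theorem \ref{thm:CM}, by studying multiplicative relations between Frobenius eigenvalues in the manner of \cite{Zar96}.

\begin{lemma}\label{lem:Dsingle}
If $r=1$ and $k=\bar\FF_p$, condition \emph{(D)} follows from Theorem \ref{thm:known}.
\end{lemma}

\begin{proof}
The group $\Hg(A)$ is cut out by finitely many algebraic classes. Choose $\FF_q$ so large that $A_0$ and the specializations of these classes are defined over it, $q$ is a square, and the eigenvalues of $\pi=\mathrm{Frob}_q/\sqrt q$ generate a torsion-free group. Then $\pi$ is a semisimple element of $\Hg(A)_\Omega\subset\SL_4$. We will show that the $\pi$-invariants in each $V^{\otimes 2m}$ are $\Omega$-linear combinations of algebraic classes on $A_0^{2m}$. As the intersection pairing on $\pi$-invariants is perfect, Remark \ref{rmk:rank} will then apply, over all finite extensions of $\FF_q$.

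Choose a maximal torus of $\SL_4$ containing $\pi$, and a basis $e_{\pm1},\dots,e_{\pm4}$ of $V$ with weights $\varepsilon_{\pm i}=\pm\varepsilon_i$. The weights of the tensor monomials of even degree form the lattice $\ZZ^3$ with basis $\beta_j=\varepsilon_j+\varepsilon_4$, $j=1,2,3$. The $\pm\beta_j$ are the weights of $h^\perp$. The weights $\varepsilon_i+\varepsilon_j$ of $V\otimes V$ are exactly the vectors with entries in $\{0,\pm1\}$; we call these vectors \emph{small}. Let $R\subset\ZZ^3$ be the saturated sublattice of weights trivial on $\pi$.

By Tate's theorem on endomorphisms, $e_i\otimes e_j$ is algebraic whenever its weight is in $R$. In particular the coordinate projectors of $V$ are algebraic. Applying them to the two determinants, which are Hodge classes on $A^4$, we see that $e_1\otimes\dots\otimes e_4$ and $e_{-1}\otimes\dots\otimes e_{-4}$ are algebraic. By inserting and contracting these tensors and the $e_i\otimes e_{-i}$, we find that the algebraicity of a monomial depends only on its weight. It thus suffices to show that $R$ is generated by small vectors.

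By Theorem \ref{thm:known}, $h^\perp(1)$ is cut out by an algebraic projector from the cohomology of powers of $A$. The characteristic polynomial of $\pi$ on it is therefore rational, with roots $\alpha_j^{\pm1}$, where $\alpha_j=\beta_j(\pi)$. The roots different from $1$ form at most one Galois orbit. Indeed, they are units away from $p$, have complex absolute value $1$, and are not roots of unity. So each orbit contains a root of negative $p$-adic valuation, and contributes a negative integer to the sum of the negative slopes. By admissibility this sum is at least $-1$, since the Hodge weights are $-1,0,0,0,0,1$.

Divide $\ZZ^3$ by the small vectors of $R$ of the form $\beta_j$ or $\beta_j\pm\beta_l$. We obtain $\ZZ^t$, $t\leq3$, on which Galois acts by signed permutations, transitively on the axes. The image $\bar R$ of $R$ is stable and saturated, and it contains no basis vector and no sum or difference of two distinct basis vectors. If $t\leq1$, then $\bar R=0$. If $t=2$, a stable line is spanned by $(1,\pm1)$, so again $\bar R=0$. If $t=3$, some element of order $3$ permutes the axes. Its proper non-zero stable rational subspaces are a line spanned by a vector $(\pm1,\pm1,\pm1)$ and the orthogonal plane. The plane is excluded, so $\bar R$ is zero or generated by a small vector.
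\end{proof}

\section{Algebraic cycles on products of $\Kum^n$-varieties}

We now assemble the proofs of the results in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:HC}]
The Hodge conjecture holds for the powers of $A^{\mathrm{cm}}$ by Theorem \ref{thm:CM}. If no $K_i$ is exceptional, $A^{\mathrm{cm}}$ is isogenous to a product of elliptic curves by Lemma \ref{lem:constituents}, and we may use \cite{Imai} instead. By Proposition \ref{prop:HCA}, the conjecture holds for all powers of $A$.

Let $X=K_1\times\dots\times K_r$. Theorem \ref{thm:known}.(ii) provides algebraic correspondences
\begin{equation}\label{eq:retract}
H^\bullet(X)\xrightarrow{\ \iota\ }\bigoplus_aH^\bullet(A^{m_a})(n_a)\xrightarrow{\ \rho\ }H^\bullet(X),\qquad\rho\circ\iota=\mathrm{id}.
\end{equation}
If $\alpha$ is a Hodge class on $X$, then $\iota(\alpha)$ is algebraic, and so is $\alpha=\rho(\iota(\alpha))$.
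\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TC}]
It suffices to prove the statement over a finitely generated extension of $F$ in $\CC$. We may thus assume that the $K_i$, the $J_i$ and the correspondences \eqref{eq:retract} are defined over $F$. The Mumford--Tate conjecture holds for $K_i$ by \cite[Theorem 1.18]{FFZ}. It then holds for $J_i$, since the isomorphism $H^1(J_i)\cong H^3(K_i)(1)$ is algebraic by Theorem \ref{thm:known}. By \cite{Com}, it holds for the product $A$. The Hodge conjecture for the powers of $A$ therefore implies the Tate conjecture for them, including semisimplicity. Both properties pass to $X$ by \eqref{eq:retract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
Cycle classes lie in the Hodge filtration, so (ii) implies (i). Assume (i), and let $\alpha\in F^iH^{2i}_{\dR}(X/L)$ be the class of $z$. It suffices to show that $\alpha$ is algebraic over some algebraically closed extension of $L$. It is then algebraic over $\bar L$, hence over $L$ by averaging, and we take for $Z$ the closure in $\mathcal X$ of a cycle with class $\alpha$. We may therefore assume that $k$ is algebraically closed, and replace $L$ by finite extensions.

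Choose a complex product $K_1\times\dots\times K_r$ with the same model as $X_{\bar L}$ over a countable algebraically closed field $F$. Since $\bar L$ has uncountable transcendence degree, we can enlarge $F$ so that $A$, the correspondences \eqref{eq:retract} and the algebraic embedding $H^1(A)\hookrightarrow H^3(X)(1)$ are defined over it. After a finite extension, they and a polarization of $A$ are defined over $L$. The $\ell$-adic cohomology of $X$ is unramified, and hence so is $H^1$ of $A$. By the criterion of N\'eron--Ogg--Shafarevich, $A$ extends to an abelian scheme over $\mathcal O$, and we are in the situation of Section \ref{sec:p}.

The correspondence $\iota$ respects the Hodge filtration and specializes to the special fibres. Each component of $\iota(\alpha)$ is thus algebraic on a power of $A_0$ and lies in the required step of the filtration. We proved the Hodge conjecture for the powers of $A$ above, and (D) holds by Lemma \ref{lem:D}. By Proposition \ref{prop:lift}, $\iota(\alpha)$ is algebraic over $\bar L$, and so is $\alpha=\rho(\iota(\alpha))$.

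If $X_{\bar L}$ is a power of a single variety and $k=\bar\FF_p$, we may take $A=J$ in \eqref{eq:retract}. The hypotheses of Proposition \ref{prop:lift} then follow from Theorem \ref{thm:known}.(i) and Lemma \ref{lem:Dsingle}, without Theorem \ref{thm:CM}.
\end{proof}

\end{document}
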